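# Spinorial representation of submanifolds by a single spinor in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayard, Lawn and Roth characterize submanifolds of $\mathbb R^n$ by a generalized Killing spinor with values in $\mathrm{Spin}(n)$, which amounts to a full frame of ordinary spinors. We determine exactly the dimensions and codimensions in which one ordinary real-analytic solution always suffices, locally, to realize the data in a manifold with a parallel spinor. In ambient dimensions 4, 7 and 8, and for transverse pure spinors in all even dimensions, the result is global and needs no hypothesis on the topology of the normal bundle. This removes the topological hypotheses from the calibrated embedding theorems of Bryant, Robles–Salur and Doicu.

## 1. Introduction

*Data of type $(p,q)$* consist of a connected Riemannian $p$-manifold $M$, a Euclidean bundle $E\to M$ of rank $q$ with a metric connection $\nabla^E$, and a symmetric bilinear map $B:TM\times TM\to E$. Put $n=p+q$ and $V=TM\oplus E$, and fix a spin structure on $V$.

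Let $S$ be a real module over the even Clifford algebra $Cl_n^0$. A *spinor* is a section of the bundle associated with $S$. The generalized Killing equation is
$$\nabla_X\psi=-\tfrac12\sum_{j=1}^p e_j\cdot B(X,e_j)\cdot\psi ,\tag{1}$$
where $(e_j)$ is an orthonormal frame of $TM$ and $\nabla$ is induced by the direct sum connection.

We say that $\psi$ **extends** if $M$ embeds isometrically in a Riemannian spin $n$-manifold $Z$, with normal bundle $(E,\nabla^E)$, second fundamental form $B$ and the given spin structure on $TZ|_M=V$, so that $\psi$ is the restriction of a parallel spinor of $Z$. If $\psi\ne0$, such a $Z$ is Ricci-flat. By the spinorial Gauss formula, a spinor that extends solves (1).

### Previous results

- The main theorem of Bayard–Lawn–Roth [BLR] takes $S=Cl_n$ and $M$ simply connected. It says that the data come from an immersion in $\mathbb R^n$ if and only if (1) has a solution *with values in $\mathrm{Spin}(n)$*. Later versions for other fixed targets, such as [BRZ], keep this constraint.
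- For $q=1$, Ammann–Moroianu–Moroianu [AMM, Theorem 1.1] proved that every solution extends if the data are real-analytic. They also showed that this fails for smooth data. Again for $q=1$, Forster–Lawn [FL] found the sharp number of solutions that forces a Euclidean target.
- For $q\ge2$, special cases are known in the language of calibrations. Closed oriented analytic Riemannian manifolds embed as special Lagrangians in dimension 3 (Bryant [Br2]) and when $\chi=0$ (Doicu [Do]). In dimension 4 they embed as coassociative [Br2] or Cayley [RS] submanifolds when $\Lambda^2_+$ is trivial. Conti's general embedding theorem [Co] requires a trivial normal bundle and tangent planes of one fixed orbit type. Nontrivial normal bundles occur in special constructions for Kähler $M$, such as [Fe].

### New results

Throughout, analytic means real-analytic.

**Theorem A.** *Let the data be analytic and let $\psi\neq0$ be a spinor. Assume one of the following.*

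(a) *$n\in\{4,7,8\}$ and $S$ is irreducible.*

(b) *$n=2m\ge4$, $\psi$ is a pure complex spinor, and $\eta\cdot\psi\ne0$ for every nonzero $\eta\in E\otimes\mathbb C$.*

*Then $\psi$ extends if and only if it solves (1).*

Here $M$ need not be compact or simply connected, and $E$ need not have a nowhere vanishing section. In (a) the codimension is arbitrary and there is no algebraic condition on $\psi$.

Since $Cl_n$ is a sum of irreducible modules, (a) removes the constraint from [BLR] in these dimensions: *for $n=4,7,8$, analytic data admit a nonzero $Cl_n$-valued solution of (1) if and only if they are realized in an $n$-manifold with a nonzero parallel spinor.*

The list of dimensions in (a) is optimal for $n\ge4$. More precisely:

**Theorem B.** *Let $S$ be irreducible. The assertion "for all analytic data of type $(p,q)$, every solution of (1) extends near each point" is true if and only if*
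$$\min(p,q)\le1,\qquad\text{or}\quad p+q\in\{4,7,8\},\qquad\text{or}\quad (p,q)\in\{(2,4),(3,3)\}.$$

For the last two pairs we claim global extension only under hypothesis (b).

**Corollary C.** *Every oriented analytic Riemannian $m$-manifold, $m\ge2$, embeds isometrically as a totally geodesic special Lagrangian submanifold of a Calabi–Yau $m$-fold. Every oriented analytic Riemannian 4-manifold embeds isometrically as a totally geodesic coassociative submanifold of a $G_2$-manifold, and as a totally geodesic Cayley submanifold of a $\mathrm{Spin}(7)$-manifold.*

As in [Br2, Do, RS], the ambient manifold is a neighbourhood of $M$ and need not be complete.

Finally, we record how far the hypothesis of [BLR] can be weakened while keeping the target $\mathbb R^n$. This is an elementary analogue of [FL] in any codimension.

**Proposition D.** *Let the data be smooth, $M$ simply connected and $S=Cl_n$. The data come from an immersion in $\mathbb R^n$ if and only if (1) has a solution $\psi$ with $\dim(\psi\, Cl_n)>2^{n-1}$ at one point. The bound is sharp whenever $p\ge2$ and $n\ge4$.*

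**Method.** Cartan–Kähler theory adds one normal direction at a time, which is the source of the triviality hypotheses above. We instead construct a global power series in all normal directions at once. The main point is convergence. It follows from a rotation-invariant algebra norm on polynomials for which a right inverse of the Laplacian gains two full derivatives.

That norm is dual to the $L^2$ norm on the real sphere. Real $L^2$ norms of homogeneous polynomials were used for mixed Cauchy problems by Ebenfelt–Render [ER]. The formulation by closed forms follows Bryant [Br1], and the linear complex behind §3 appears in Goto [Go].

## 2. A norm on homogeneous polynomials

Let $q\ge1$, and let $P_k$ be the space of complex homogeneous polynomials of degree $k$ on $\mathbb R^q$. In this section, integrals and $L^2$ norms refer to the invariant probability measure on the unit sphere.

**Lemma 1.** *For $h\in P_k$ and a unit vector $v\in\mathbb R^q$,*
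$$\|\partial_vh\|_{L^2}^2\le k(k+q-1)\|h\|_{L^2}^2 .$$

*Proof.* The case $q=1$ is trivial. Otherwise we may assume that $h$ is real and $\partial_v=\partial_1$. Write $D$ for the gradient on the sphere.

The coordinate functions $\eta_j$ are eigenfunctions of the positive spherical Laplacian with eigenvalue $q-1$, and $|D\eta_j|^2=1-\eta_j^2$. Hence
$$\int|D(\eta_jh)|^2=\int\eta_j^2|Dh|^2+\int\langle D\eta_j,D(\eta_jh^2)\rangle=\int\eta_j^2|Dh|^2+(q-1)\int\eta_j^2h^2 .$$
Since $\eta_jh$ is a sum of spherical harmonics of degree at most $k+1$, the left side is at most $(k+1)(k+q-1)\int\eta_j^2h^2$. Summing over $j\ge2$ gives
$$\int(1-\eta_1^2)|Dh|^2\le k(k+q)\int(1-\eta_1^2)h^2 .$$
On the sphere, $\partial_1h=k\eta_1h+\langle D\eta_1,Dh\rangle$. Integration by parts gives
$$2\int\eta_1h\langle D\eta_1,Dh\rangle=\int(q\eta_1^2-1)h^2.$$
Therefore
$$\int(\partial_1h)^2\le\int\big[k^2\eta_1^2+k(q\eta_1^2-1)+k(k+q)(1-\eta_1^2)\big]h^2=k(k+q-1)\int h^2.\qquad\square$$

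For $u\in L^2$ put
$$(I_ku)(y)=\int(\eta\cdot y)^ku(\eta)\,d\eta .$$
The bilinear pairing $(f,h)=h(\partial)f/k!$ on $P_k$ is nondegenerate, and $(I_ku,h)=\int uh$. So each $f\in P_k$ equals $I_ku_f$ for a unique $u_f\in P_k$. Define
$$\|f\|=\|u_f\|_{L^2}=\min_{I_ku=f}\|u\|_{L^2}=\sup_{0\ne h\in P_k}\frac{|(f,h)|}{\|h\|_{L^2}} .$$

**Lemma 2.** *Let $f\in P_k$, $g\in P_l$ and $\Delta=\sum_\alpha\partial_\alpha^2$. Then:*

1. *$|f(y)|\le\|f\|\,|y|^k$ for $y\in\mathbb C^q$, and $\|\partial_\alpha f\|\le k\|f\|$.*
2. *There is an $O(q)$-equivariant real linear operator $G:P_k\to P_{k+2}$ with $\Delta G=1$ and $\|Gf\|\le\|f\|/((k+1)(k+2))$.*
3. *$\|fg\|\le e^{(q-1)/2}\|f\|\,\|g\|$.*

*Proof.* Part 1 follows from $f=I_ku_f$ and $\partial_\alpha f=kI_{k-1}(\eta_\alpha u_f)$. For part 2, take $Gf=I_{k+2}u_f/((k+1)(k+2))$.

For part 3, let $v$ be a real unit vector. For $h\in P_{k+1}$ we have $((v\cdot y)f,h)=(f,\partial_vh)/(k+1)$. By Lemma 1,
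$$\|(v\cdot y)f\|\le\Big(1+\frac{q-1}{k+1}\Big)^{1/2}\|f\| .$$
We may assume $l\le k$. Iterating $l$ times gives $\|(v\cdot y)^lf\|\le e^{(q-1)/2}\|f\|$. Now use $fg=\int(v\cdot y)^lf\,u_g(v)\,dv$ and $\|u_g\|_{L^1}\le\|g\|$. $\square$

## 3. The linearized problem

### 3.1. Parallel forms

Define $B^*$ by $\langle B^*(X,\nu),Y\rangle=\langle B(X,Y),\nu\rangle$, and give $V$ the metric connection
$$\bar\nabla_X(Y+\nu)=\nabla_X(Y+\nu)+B(X,Y)-B^*(X,\nu).$$
Equation (1) says exactly that $\bar\nabla\psi=0$. Since $B$ is symmetric, the inclusion $\theta:TM\to V$ satisfies $d^{\bar\nabla}\theta=0$.

In §§3–4 we assume the hypotheses of Theorem A, that $\psi$ solves (1), and that $q\ge1$ (the case $q=0$ is trivial). The holonomy of $\bar\nabla$ lies in the stabilizer $H$ of $\psi$. We therefore have a parallel, hence analytic, tuple $\Phi$ of sections of $\Lambda V^*$:

| case | $H$ | $\Phi$ |
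|---|---|---|
| (a), $n=4$ | $SU(2)$ | three self-dual 2-forms |
| (a), $n=7$ | $G_2$ | $(\varphi,*\varphi)$ |
| (a), $n=8$ | $\mathrm{Spin}(7)$ | the self-dual Cayley form |
| (b) | $SU(m)$ | $(\omega,\Omega)$, of types $(1,1)$ and $(m,0)$ |

For the Hodge star we use the orientation defined by $\Phi$. In (b) we choose the complex structure $J$ so that $V^{0,1}$ is the annihilator of $\psi$.

We use two standard facts [Br1, Jo, LM]. In each case, the stabilizer of $\Phi$ in $\mathfrak{so}(n)$ is the Lie algebra $\mathfrak h$ of $H$. Moreover, if the forms $\Phi$ of an $H$-structure on an $n$-manifold are closed, then they are parallel for the Levi-Civita connection.

For a basis $(v_i)$ of a fibre of $V$ and $a=\sum a^i\otimes v_i\in\operatorname{End}V$, put
$$\delta a=\frac d{ds}\Big|_{0}(1+sa)^*\Phi=\sum_i a^i\wedge\iota_{v_i}\Phi,\qquad 
\mathcal T=\Big\{\sum_i\tau^i\wedge\iota_{v_i}\Phi:\ \tau^i\in\Lambda^2V^*\Big\}.$$

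### 3.2. Fibrewise operators

For an analytic bundle $U\to M$, let $\mathcal P_k(U)$ be the bundle of homogeneous polynomial maps $E_x\to U_x$ of degree $k$.

An **operator of order $r$** is a family of globally defined bundle maps $\mathcal P_k(U)\to\mathcal P_{k-r}(U')$ with the following local form. In analytic frames, orthonormal for $E$, it is a finite sum
$$\sum_\mu \ell_{\mu,k}\otimes c_\mu(x).$$
The analytic matrices $c_\mu$ and their number are independent of $k$. The maps $\ell_{\mu,k}:P_k\to P_{k-r}$ are independent of $x$ and have norm at most $C(k+1)^r$.

Orders add under composition. Analytic bundle maps have order $0$. Whenever we take a preimage under a bundle map of constant rank, we take the one of least norm, and this is also an operator of order $0$. By Lemma 2, $\partial_\alpha$ has order $1$, and $G$ is a globally defined operator of order $-2$.

Let $(\nu_\alpha)$ be an orthonormal frame of $E$, with dual frame $(\nu^\alpha)$ and fibre coordinates $y^\alpha$. On $\mathcal P_k(\Lambda V^*)$ put
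$$\mathbf d=\sum_\alpha\nu^\alpha\wedge\partial_\alpha .$$
This is the ordinary exterior derivative of the Euclidean space $V_x$, applied to forms whose coefficients depend only on $y\in E_x$. In particular $\mathbf d\mathbf d^*+\mathbf d^*\mathbf d=-\Delta$. Note that $\mathbf d\delta a$ is $\mathbf d$-closed and $\mathcal T$-valued for every polynomial $a$.

We need the Poincaré lemma with an estimate. Let $s:E_{\mathbb C}\to V_{\mathbb C}$ be an analytic right inverse of the orthogonal projection, and put
$$\kappa=\sum_\alpha y^\alpha\iota_{s\nu_\alpha},\qquad \Xi=\sum_\alpha\nu^\alpha\wedge\iota_{s\nu_\alpha}.$$
On $\mathcal P_k$ we have $\mathbf d\kappa+\kappa\mathbf d=k+\Xi$, so $k+\Xi$ preserves $\ker\mathbf d$. The operator $\Xi$ is a sum of $q$ commuting idempotents. It is therefore diagonalizable with eigenvalues in $\{0,\dots,q\}$, and its spectral projections $\Pi_j$ are polynomials in $\Xi$. Thus
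$$K_s=\kappa\sum_{j=0}^q\frac{\Pi_j}{k+j}\qquad(k\ge1),$$
extended by zero for $k=0$, has order $-1$. It satisfies
$$\mathbf dK_sF=F\quad\text{whenever } \mathbf dF=0\text{ and }k\ge1. \tag{2}$$

Write $K$ for the real operator obtained when $s$ is the inclusion. Let $\operatorname{div}$ denote the divergence on $V_x$ in the first index. Conjugating $K$ by the Hodge star gives:

$(\ast)$ *A divergence-free element of $\mathcal P_k(\Lambda^rV^*\otimes U)$, $k\ge1$, is the divergence of an element of $\mathcal P_{k+1}(\Lambda^{r+1}V^*\otimes U)$ obtained from it by an operator of order $-1$.*

### 3.3. A solution operator

**Proposition 3.** *There is an operator $L:\mathcal P_k(\mathcal T)\to\mathcal P_{k+1}(\operatorname{End}V)$ of order $-1$ such that $\mathbf d\delta LF=F$ whenever $k\ge1$ and $\mathbf dF=0$.*

*Proof.* It suffices to produce, by an operator of order $-1$, a primitive of $F$ with values in $\operatorname{im}\delta$. We describe it on closed $F$. Inserting orthogonal projections defines it on all $F$.

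**Case (a), $n=4$ or $8$.** The map $\delta$ sends the traceless symmetric endomorphisms onto $(\Lambda^2_-)^3$ if $n=4$, and onto $\Lambda^4_-=\Lambda^4_{35}$ if $n=8$ [Br1, Jo]. So it suffices to find an anti-self-dual primitive.

For self-dual $\gamma$ we have $*\mathbf d\mathbf d^*\gamma=\mathbf d^*\mathbf d\gamma$, and hence $(\mathbf d\mathbf d^*\gamma)^+=-\frac12\Delta\gamma$. The required primitive is
$$KF+2\,\mathbf d\mathbf d^*G\,(KF)^+ .$$

**Case (a), $n=7$.** We use the following standard facts [Br3, Jo].

- The first component of $\delta$ maps onto $\Lambda^3$, with kernel $\mathfrak g_2=\Lambda^2_{14}=\{\sigma:\sigma_{jk}\varphi_{ljk}=0\}$.
- If $\chi\in\Lambda^3_{27}=\{\chi:\chi\wedge\varphi=0,\ \chi\wedge*\varphi=0\}$, then $(\chi,-*\chi)\in\operatorname{im}\delta$.
- If $\beta\in\Lambda^2_{14}$, then $\beta\wedge*\varphi=0$ and $\beta\wedge\varphi=-*\beta$.
- If $(0,F'')\in\mathcal T$, then $*F''\in\Lambda^2_{14}$.

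The last fact is the torsion formula for closed $G_2$-structures, applied at a point [Br3, Proposition 1]. Indeed, $\mathcal T$ is the space of possible values of $(d\varphi,d{*\varphi})$.

Write $F=(F',F'')$. Choose $a'$ such that $\delta a'$ has first component $KF'$. Subtracting $\mathbf d\delta a'$ reduces us to $F'=0$. Then $\sigma=*F''$ satisfies
$$\sigma\in\mathcal P_k(\Lambda^2_{14}),\qquad\operatorname{div}\sigma=0. \tag{3}$$
We parametrize the solutions of (3) by using $(\ast)$ three times. Repeated indices are summed.

*Step 1.* Write $\sigma=\operatorname{div}\chi$ with $\chi$ a 3-form, and put $Q_{il}=\chi_{ijk}\varphi_{ljk}$. Up to a constant, $\chi\mapsto Q$ is the adjoint of the first component of $\delta$. It is therefore an isomorphism from $\Lambda^3$ onto $\mathfrak g_2^\perp\subset V^*\otimes V^*$. Since $\partial_iQ_{il}=\sigma_{jk}\varphi_{ljk}$, the condition $\sigma\in\Lambda^2_{14}$ is equivalent to $\operatorname{div}Q=0$.

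*Step 2.* Write $Q_{il}=\partial_jN_{jil}$ with $N$ skew in $j,i$, and put $N'_{jil}=N_{jil}-N_{jli}$. The map $N\mapsto N'$ is an isomorphism $\Lambda^2\otimes V^*\to V^*\otimes\Lambda^2$, because a tensor skew in its first two indices and symmetric in its last two is zero. Split $N'=N^7+N^{14}$ according to $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$. Since $Q_{il}-Q_{li}=\partial_jN'_{jil}$, the condition $Q\perp\mathfrak g_2$ is equivalent to $\operatorname{div}N^{14}=0$.

*Step 3.* Write $N^{14}=\operatorname{div}Y$, where $Y$ has values in $\Lambda^2\otimes\Lambda^2_{14}$.

Reading these steps backwards gives
$$\sigma=D_2N^7+D_3Y,$$
where $D_2,D_3$ are homogeneous differential operators of orders 2 and 3, with constant coefficients on each fibre. By the equivalences in Steps 1 and 2, they send *arbitrary* arguments to divergence-free $\Lambda^2_{14}$-valued forms. Also, $N^7$ and $Y$ are obtained from $\sigma$ by operators of orders $-2$ and $-3$. Hence
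$$\beta=D_2GN^7+D_3GY$$
is obtained from $\sigma$ by an operator of order $-2$. It is $\Lambda^2_{14}$-valued and divergence-free, and $\Delta\beta=\sigma$.

Now $\mathbf d\beta\wedge*\varphi=0$ and $\mathbf d\beta\wedge\varphi=-\mathbf d{*\beta}=0$. So $\mathbf d\beta$ has values in $\Lambda^3_{27}$, and $(\mathbf d\beta,-*\mathbf d\beta)$ has values in $\operatorname{im}\delta$. Since $\mathbf d^*\beta=0$, its differential is $\pm(0,*\Delta\beta)=\pm(0,F'')$, with a universal sign. This gives the primitive.

**Case (b).** The projection $V^{0,1}\to E_{\mathbb C}$ is onto. Indeed, the annihilator of its image, for the complex bilinear form, is $E_{\mathbb C}\cap V^{0,1}$, which is zero by hypothesis. Choose $s$ with values in $V^{0,1}$. Then $K_s$ preserves the filtration $\mathrm{Fil}^r=\bigoplus_{j\ge r}\Lambda^{j,\bullet}$.

Let $F=(F',F'')$. The definition of $\mathcal T$ and the identity $\omega\wedge\Omega=0$ give
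$$F''\in\mathrm{Fil}^{m-1},\qquad F'\wedge\Omega+\omega\wedge F''=0 .$$
The second component of $\delta$ maps onto $\Lambda^{m,0}\oplus\Lambda^{m-1,1}$, where $K_sF''$ takes its values. As before, we may therefore reduce to $F''=0$. Then $F'\wedge\Omega=0$, so the real 3-form $F'$ lies in $\mathrm{Fil}^1$.

Put $\alpha=K_sF'$, so that $\mathbf d\alpha=F'$ and $\alpha^{0,2}=0$. The form $\operatorname{Im}\alpha$ is closed, so $\operatorname{Im}\alpha=\mathbf d\beta$ with $\beta=K\operatorname{Im}\alpha$. Then
$$\alpha'=\operatorname{Re}\alpha+\mathbf d(i\beta^{0,1}-i\beta^{1,0})$$
is real and satisfies $\mathbf d\alpha'=F'$. Its $(0,2)$-part is $\alpha^{0,2}=0$, so it has type $(1,1)$.

Let $c$ be the constant with $c\langle\mathbf dJ\mathbf df,\omega\rangle=\Delta f$. Then
$$\alpha''=\alpha'-c\,\mathbf dJ\mathbf d\,G\langle\alpha',\omega\rangle$$
is a trace-free real $(1,1)$-form with $\mathbf d\alpha''=F'$. Thus $(\alpha'',0)=\delta a$ for a traceless Hermitian $a$. The map $F'\mapsto\alpha''$ has order $-1$. $\square$

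## 4. Proof of Theorem A

### 4.1. The formal solution

Let $\pi:E\to M$ be the projection, and let $y$ be the tautological section of $\pi^*E\subset\pi^*V$. We pull back all connections, and the forms $\Phi$, to $\pi^*V$. The form
$$\vartheta=\pi^*\theta+\nabla^Ey$$
is an isomorphism $TE\to\pi^*V$. We use it to identify differential forms on the manifold $E$ with sections of $\pi^*\Lambda V^*$, and we grade these by their degree in $y$.

Take a local orthonormal frame $(e_i)$ of $TM$, and let $\Gamma^\alpha_\beta$ and $R^\alpha_\beta$ be the connection and curvature forms of $E$. The components of $\vartheta$ are $\theta^i$ and $\vartheta^\alpha=dy^\alpha+\Gamma^\alpha_\beta y^\beta$. We have
$$df=\partial_\alpha f\,\vartheta^\alpha+\big(e_if-\Gamma^\alpha_\beta(e_i)y^\beta\partial_\alpha f\big)\theta^i,\qquad d\vartheta^\alpha=-\Gamma^\alpha_\beta\wedge\vartheta^\beta+R^\alpha_\beta y^\beta .$$
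Consequently
$$d=\mathbf d+d_0+d_1. \tag{4}$$
Here $d_0$ is a combination of $\partial_{x_i}$, $y^\beta\partial_\alpha$ and $1$, and $d_1$ is a combination of the multiplications by $y^\beta$. All coefficients are analytic matrices in $x$.

We look for $a=\sum_{k\ge1}a_k$, with $a_k$ an analytic section of $\mathcal P_k(\operatorname{End}V)$, such that $\varepsilon=(1+a)\vartheta$ satisfies $d(\varepsilon^*\Phi)=0$. Since $\Phi$ is parallel, any $\pi^*V$-valued 1-form $\varepsilon$ satisfies
$$d(\varepsilon^*\Phi)=\sum_i(d^{\bar\nabla}\varepsilon)^i\wedge \varepsilon^*(\iota_{v_i}\Phi). \tag{5}$$

Define $a_1$ by $a_1(X+\nu)=-B^*(X,y)$. Then $\varepsilon_1=(1+a_1)\vartheta=\pi^*\theta+\bar\nabla y$. Hence, with $\bar R$ the curvature of $\bar\nabla$,
$$d^{\bar\nabla}\varepsilon_1=(\pi^*\bar R)\,y=O(|y|). \tag{6}$$

Suppose $a_1,\dots,a_k$ have been chosen so that $\Phi^{(k)}=(1+a_1+\dots+a_k)^*\Phi$ satisfies $d\Phi^{(k)}=O(|y|^k)$. By (5) and (6), this holds for $k=1$. Let $F_k$ be the degree $k$ part of $d\Phi^{(k)}$.

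The lowest-degree part of $d^2\Phi^{(k)}=0$ gives $\mathbf dF_k=0$. By (5), near $M$ the form $((1+a_1+\dots+a_k)^{-1})^*d\Phi^{(k)}$ has values in $\mathcal T$. So does its leading term $F_k$. Define
$$a_{k+1}=-LF_k. \tag{7}$$
Then $\Phi^{(k+1)}=\Phi^{(k)}+\delta a_{k+1}+O(|y|^{k+2})$. Proposition 3 gives $d\Phi^{(k+1)}=O(|y|^{k+1})$, which completes the induction. Each $a_k$ is defined on all of $M$.

### 4.2. Convergence

Convergence is local on $M$. Choose analytic frames and coordinates near a point. Rescale the coordinates so that the finitely many coefficient functions in (4), $L$, $a_1$ and $\Phi$ extend holomorphically and boundedly to the unit polydisc $\mathbb D\subset\mathbb C^p$. Here complex forms are treated as pairs of real forms before complexifying. Then (7) defines holomorphic maps $a_k:\mathbb D\to P_k\otimes\operatorname{End}\mathbb C^n$.

For a polynomial-valued holomorphic function $f$ on $\mathbb D$, we use the classical Nagumo norms
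$$|f|_k=\sup_{x\in\mathbb D}(1-|x|_\infty)^k\|f(x)\|,$$
summed over components. They satisfy
$$|f|_{k+1}\le|f|_k,\qquad|fg|_{k+l}\le C|f|_k|g|_l,\qquad|\partial_{x_i}f|_{k+1}\le e\,(k+1)|f|_k. \tag{8}$$
The second inequality is Lemma 2(3). The third, for $k\ge1$, is Cauchy's estimate on a disc of radius $(1-|x|_\infty)/(k+1)$. Below, $C$ denotes constants independent of $k$.

Let $\Phi_j$ be the degree $j$ part of $\Phi^{(k)}$. By (4),
$$F_k=\mathbf d\Phi_{k+1}+d_0\Phi_k+d_1\Phi_{k-1}.$$
By Lemma 2 and (8), each term costs at most a factor $C(k+1)$. This factor is recovered by $L$, which has order $-1$. Hence
$$|a_{k+1}|_{k+1}\le C\big(|\Phi_{k+1}|_{k+1}+|\Phi_k|_k+|\Phi_{k-1}|_{k-1}\big).$$

Put $A_k(t)=\sum_{j=1}^k|a_j|_jt^j$. The expression $(1+a)^*\Phi$ is a polynomial of degree at most $n$ in $a$. Its constant and linear terms do not contribute to $\Phi_{k+1}$, because only $a_1,\dots,a_k$ occur in $\Phi^{(k)}$. Writing $[t^j]$ for the coefficient of $t^j$, we obtain
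$$|a_{k+1}|_{k+1}\le [t^{k+1}]\,\mathcal M(t,A_k(t)),\qquad 
\mathcal M(t,A)=C\Big(\sum_{r=2}^nA^r+(t+t^2)\sum_{r=0}^nA^r\Big).$$

Take $C\ge|a_1|_1$. By the implicit function theorem, $A=\mathcal M(t,A)$ has a solution $A(t)$ analytic at $0$ with $A(0)=0$. Its coefficients are nonnegative. Induction gives $|a_k|_k\le[t^k]A\le C_1^k$ for some $C_1$.

By Lemma 2(1), $\sum a_k$ converges normally for $|x|_\infty<\frac12$ and $|y|<1/(4C_1)$. Since the $a_k$ are global, the sum $a$ is analytic on a neighbourhood $Z$ of the zero section of $E$. We shrink $Z$ so that it is connected and $\varepsilon=(1+a)\vartheta$ is invertible. The analytic form $d(\varepsilon^*\Phi)$ vanishes to infinite order along $M$, so it vanishes on $Z$.

### 4.3. The ambient geometry

Use $\varepsilon$ to transport the metric, spin structure and connection $\bar\nabla$ from $\pi^*V$ to $TZ$. The zero section is then an isometric embedding with normal bundle $E$.

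The torsion of $\bar\nabla$ is $d^{\bar\nabla}\varepsilon$. It vanishes at points of $M$, by (6) and because $\varepsilon-\varepsilon_1=O(|y|^2)$. So $\bar\nabla$ equals the Levi-Civita connection $\nabla^Z$ at points of $M$. Hence the normal connection is $\nabla^E$ and the second fundamental form is $B$.

The forms $\varepsilon^*\Phi$ are closed, hence $\nabla^Z$-parallel. They are also $\bar\nabla$-parallel. So $\nabla^Z-\bar\nabla$ takes values in $\mathfrak h$, which annihilates $\Psi=\pi^*\psi$. Therefore $\nabla^Z\Psi=\bar\nabla\Psi=0$, and $\psi$ extends. The converse is the Gauss formula. This proves Theorem A. $\square$

**Remark 4.** If $\bar\nabla$ is flat, then by (6) the form $\varepsilon_1$ already defines a flat metric for which every solution of (1) extends. This holds for all $n$ and for smooth data, and it is the situation of [BLR].

**Proof of Corollary C.** Take $B=0$ and the Levi-Civita connections on
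$$V=TM\oplus iTM,\qquad\text{respectively}\qquad V=TM\oplus\Lambda^2_+M .$$
The inclusions $SO(m)\subset SU(m)$ and $SO(4)\subset G_2$ are those of the stabilizers of a special Lagrangian plane and of a coassociative plane [Br2, §§0.2–0.3]. They give $V$ a parallel $H$-structure for which $TM$ is calibrated.

Since $H$ is simply connected, this provides a spin structure on $V$ and a solution of (1) with stabilizer $H$. In the first case $E\cap JE=0$, which is condition (b). The construction above applies, and $\varepsilon^*\Phi=\Phi$ along $M$, so $M$ is calibrated. Finally, a coassociative $M\subset Z$ is Cayley in $\mathbb R\times Z$. $\square$

## 5. Proof of Theorem B

Put $W=\mathbb R^n$. Locally, choose an analytic spin frame in which a given solution $\psi$ is constant, and let $\mathfrak h$ be its stabilizer algebra. The data then become a pointwise injective $W$-valued 1-form $\theta$ and an $\mathfrak h$-valued 1-form $A$ with
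$$\Theta:=d\theta+A\wedge\theta=0. \tag{9}$$
Conversely, such a pair defines data and a solution of (1): take the metric induced by $\theta$, $E=\theta(TM)^\perp$ and $\bar\nabla=d+A$. Write $R=dA+A\wedge A$. If $\psi$ extends, then $R$ is the restriction to $TM$ of the curvature $R^Z$.

### 5.1. The positive cases

The case $q=0$ is trivial. If $p\le1$, then $\bar\nabla$ is flat and Remark 4 applies. The case $q=1$ is [AMM], since $S$ embeds in an irreducible complex spin representation. For $n=4,7,8$ use Theorem A.

It remains to treat $n=6$ and $p=2,3$. Here $S=\mathbb C^4$, every nonzero spinor is pure, $W=\mathbb C^3$ and $\mathfrak h=\mathfrak{su}(3)$. We enlarge $M$ until condition (b) holds.

**Lemma 5.** *Let $\theta:T\hookrightarrow\mathbb C^3$ be a real subspace, and define*
$$b:T^*\otimes\mathfrak{su}(3)\to\Lambda^2T^*\otimes W,\qquad b(\alpha)=\alpha\wedge\theta .$$
*If $\dim T=2$, then $b$ is onto. If $\dim T=3$, its image is the hyperplane $\{\tau:\langle J\theta\wedge\tau\rangle=0\}$.*

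*Proof.* For $u\neq0$ we have $\mathfrak{su}(3)u=u^\perp$. This gives the first claim.

Let $\dim T=3$. Pair $w\in\operatorname{Hom}(T,W)$ with $\tau$ by $\langle w\wedge\tau\rangle\in\Lambda^3T^*$. Then $w$ annihilates $\operatorname{im}b$ exactly when
$$\rho=u\wedge wu'+wu\wedge u'\ \perp\ \mathfrak{su}(3)\qquad\text{for all }u,u'\in T.$$
This holds for $w=J$. We show that every such $w$ is a multiple of $J$.

Take $u,u'$ independent over $\mathbb C$. The $(1,1)$-part of $\rho$ is a multiple of $\omega$. It is zero, because $\rho$, viewed as a 2-form, vanishes on the complex line $(\mathbb Cu+\mathbb Cu')^\perp$. So $\rho$ has type $(2,0)+(0,2)$. If it is nonzero, it has rank 4 and its support is a complex plane containing $u$ and $u'$. In all cases, therefore,
$$\rho=\mu\,(u\wedge u'-Ju\wedge Ju')+\lambda\,(u\wedge Ju'+Ju\wedge u').$$

Reducing modulo $u,u'$ gives $\mu=0$. So $w'=w-\lambda J$ satisfies
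$$u\wedge w'u'+w'u\wedge u'=0, \tag{10}$$
which implies $w'u,w'u'\in\operatorname{span}_{\mathbb R}(u,u')\subset T$.

For generic $u$ we have $Ju\notin T$. Thus, for generic pairs, $\lambda$ is determined by $u$ alone and also by $u'$ alone, so it is constant. By density, (10) then holds for all pairs. Hence $w'$ preserves every plane in $T$ and is a scalar. By (10), that scalar is zero. $\square$

Let $(\theta,A)$ be an analytic solution of (9) near $0\in\mathbb R^p$, with $p\in\{2,3\}$. Fix $\nu\in W\setminus\operatorname{im}\theta_0$. By Lemma 5, the map $b_\theta:\alpha\mapsto\alpha\wedge\theta$ has constant rank for injective $\theta$. Its Moore–Penrose inverse $b_\theta^+$ is therefore analytic in $\theta$. By Cauchy–Kovalevskaya we can solve
$$\partial_t\theta=A\nu,\qquad\partial_tA=-b_\theta^+(R\nu)$$
with the given values at $t=0$. Here $d$ and $R$ are taken in the $\mathbb R^p$ directions. Then
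$$\partial_t\Theta=R\nu-b_\theta b_\theta^+(R\nu).$$

For $p=2$ the right side is zero. For $p=3$ it depends linearly, with analytic coefficients, on
$$\langle J\theta\wedge R\nu\rangle=-\langle J(R\wedge\theta),\nu\rangle=-\langle J(d\Theta+A\wedge\Theta),\nu\rangle .$$
In both cases, uniqueness in the Cauchy–Kovalevskaya theorem gives $\Theta\equiv0$.

For the pair $(\theta+\nu\,dt,A)$ near $0\in\mathbb R^{p+1}$, the left side of (9) is
$$\Theta+dt\wedge(\partial_t\theta-A\nu)=0.$$
So we can enlarge $M$ to dimension 4 in one or two steps. In the last step, choose $\nu$ so that the resulting 4-plane is not complex. Then $E\cap JE=0$ near $0$, and Theorem A(b) applies. The manifold $Z$ that it gives also realizes the original data.

### 5.2. Counterexamples for $p,q\ge2$ and $n=5$ or $n\ge9$

Put $r=4$ if $n=5$, and $r=8$ if $n\ge9$. Split $W=W_1\oplus W_2$ with $\dim W_1=r$. Choose $\psi\ne0$ in a half-spin representation of $\mathrm{Spin}(W_1)$ contained in $S$. Its stabilizer $\mathfrak k\subset\mathfrak{so}(W_1)$ is $\mathfrak{su}(2)$ if $r=4$ and $\mathfrak{spin}(7)$ if $r=8$.

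We claim that the full stabilizer $\mathfrak h$ lies in $\mathfrak{so}(W_1)\oplus\mathfrak{so}(W_2)$. The volume element of $W_1$ has $\psi$ as an eigenvector. It commutes with block-diagonal bivectors and anticommutes with mixed ones. So the mixed part of an element of $\mathfrak h$ again lies in $\mathfrak h$.

Now $\mathfrak h\cap(W_1\otimes W_2)$ is a $\mathfrak k$-submodule, so it equals $W_1\otimes W'$ for some $W'\subset W_2$. For $r=8$ this holds because $W_1$ is absolutely irreducible. For $r=4$ it holds because $W_1$ is irreducible and $\dim W_2=1$. A Clifford product of two nonzero vectors is invertible, so $W'=0$. This proves the claim.

If $\psi$ extends, the curvature operator of $Z$ is symmetric with image in $\mathfrak h$. It therefore vanishes on $\mathfrak h^\perp$, and
$$R^Z(w,u)=0\qquad(u\in W_1,\ w\in W_2). \tag{11}$$

Write $p=p_1+p_2$ with $1\le p_1\le r-2$ and $1\le p_2\le n-r$. This is possible because $2\le p\le n-2$. Choose subspaces $T_i\subset W_i$ of dimension $p_i$. Let $M=T_1\oplus T_2$, and let $\theta$ be the differential of the inclusion in $W$.

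Since $p_1\le r-2$, we have $p_1\dim\mathfrak k>r\binom{p_1}2$. So there is a nonzero $A_0\in T_1^*\otimes\mathfrak k$ with $A_0(u)u'=A_0(u')u$ for all $u,u'\in T_1$. Extend $A_0$ by zero on $T_2$. As $\mathfrak k$ annihilates $W_2$, we get $A_0\wedge\theta=0$ on $M$.

Let $t$ be a nonzero linear function on $T_2$, and put $A=tA_0$. This pair solves (9). At the origin $R=dt\wedge A_0$, which violates (11). So $\psi$ does not extend near the origin.

### 5.3. A counterexample for $(p,q)=(4,2)$

Take $M=\mathbb C^2\subset W=\mathbb C^3$, $\mathfrak h=\mathfrak{su}(3)$ and $\theta=(dz_1,dz_2,0)$. With $E_{ij}$ the elementary matrices, put
$$A_0=E_{31}\,dz_1-E_{13}\,d\bar z_1,\qquad A=(\operatorname{Re}z_2)\,A_0 .$$
Then $A$ is $\mathfrak{su}(3)$-valued and (9) holds.

Let $u_j$ be the real unit vector along the $z_j$-axis. At the origin, $R(u_2,u_1)=A_0(u_1)\ne0$, while $R(Ju_2,Ju_1)=0$. An extension $Z$ would be Kähler, so its curvature would satisfy $R^Z(J\cdot,J\cdot)=R^Z$. Hence no extension exists.

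These cases exhaust all pairs $(p,q)$, and Theorem B is proved. $\square$

## 6. Proof of Proposition D

Let $\rho\ne0$ be a bivector, acting on $Cl_n$ by left multiplication. Choose a unit vector $v$ such that the vector $[\rho,v]$ is nonzero, hence invertible. If $\rho\xi=0=\rho v\xi$, then $[\rho,v]\xi=0$, so $\xi=0$. Thus $\ker\rho\cap v\ker\rho=0$, and $\dim\ker\rho\le2^{n-1}$. (This bound is also used in [FL].)

If $\psi$ solves (1), every $\bar R(X,Y)$ annihilates $\psi\,Cl_n$, and the dimension of this space is constant on $M$. If that dimension exceeds $2^{n-1}$, then $\bar\nabla$ is flat. In a parallel orthonormal frame of $V$, the form $\theta$ is then closed and $\mathbb R^n$-valued. Its primitive is the required immersion, as in [BLR]. Conversely, an immersion gives the solution obtained by restricting the constant spinor $1$.

For sharpness, let $X$ be a non-flat hyperkähler 4-manifold. On $X\times\mathbb R^{n-4}$, the spinor $\psi=\frac12(1\pm e_1e_2e_3e_4)$, written in $SU(2)$-frames, is parallel for the appropriate sign. It has $\dim\psi\,Cl_n=2^{n-1}$. Restrict it to a small $p$-disc whose tangent space at one point contains a plane of nonzero sectional curvature. The induced connection $\bar\nabla$ is not flat, so these data do not come from an immersion in $\mathbb R^n$. $\square$
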